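\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\Alphabet}{\mathcal A}
\newcommand{\lang}[1]{\mathcal L(#1)}
\newcommand{\seqar}{\rightarrow}
\newcommand{\move}[1]{\overset{#1}{\longmapsto}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\HKA}{\mathsf{HKA}}
\newcommand{\muHKA}{\mu\mathsf{HKA}}
\newcommand{\Sys}{\mu\nu\ell\mathsf{HKA}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\K}{\mathsf k}

\begin{document}

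\title[Non-wellfounded proofs without determinacy]{Non-wellfounded proofs for
$\omega$-context-free languages, without ordinals or determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das and De gave a hypersequential system for regular expressions with least and
greatest fixed points, and showed that its non-wellfounded proofs derive exactly
the valid inclusions of $\omega$-context-free languages. Their argument uses
lists of ordinal signatures and analytic determinacy. We give a short proof that
uses neither. Its main step characterises membership of an infinite word by a
path of single formulas, using only structural induction and the Knaster--Tarski
theorem. In particular the result holds in $\mathrm{ZFC}$.
\end{abstract}

\maketitle

\section{Introduction}

Context-free languages are the least solutions of polynomial systems of
equations~\cite{GR62}, and so can be denoted by regular expressions with a least
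fixed point operator $\mu$~\cite{Lei92}. Infinite derivations lead to the
$\omega$-context-free languages~\cite{CG77,Niv77}, whose relation to greatest
fixed points was studied by Nivat~\cite{Niv77} and Niwi\'nski~\cite{Niw84}.

On the side of proof theory, Das and Pous~\cite{DP17} designed a cut-free cyclic
system $\HKA$ for regular expressions, which Hazard and Kuperberg~\cite{HK22}
adapted to infinite words. Das and De~\cite{DD24a} extended $\HKA$ by arbitrary
fixed points. The culminating result of their paper concerns the system $\Sys$,
with both $\mu$ and $\nu$, which we recall in Section~\ref{sec:system}.

\begin{theorem}[Adequacy]\label{thm:main}
A sequent $\Gamma\seqar S$ of closed left-guarded expressions has an
$\infty$-proof in $\Sys$ if and only if $\lang\Gamma\subseteq\lang S$.
\end{theorem}

Their proof has two heavy ingredients. The first is an Evaluation Theorem, which
characterises membership by leftmost derivations. It is proved by extending the
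syntax with transfinite approximants, ordering formulas by dependency, and
attaching a vector of ordinals to each entry of a list. The second is determinacy
of a proof search game. This is obtained from lightface analytic determinacy,
which is not provable in $\mathrm{ZFC}$ (see~\cite{Har78}). They leave open
whether this assumption is needed.

\smallskip\noindent\textbf{Contributions.}
We give a self-contained proof of Theorem~\ref{thm:main} with both ingredients
removed.

First, an infinite leftmost derivation has just one thread that is active
infinitely often, and everything to the left of this thread produces finite
words. So we may forget the lists and follow one formula at a time. For the
resulting \emph{traces}, one direction of evaluation is an induction on the
expression, and the other is a single use of coinduction, however the fixed
points alternate (Lemma~\ref{lem:traces}).

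Second, the search strategy of~\cite{DD24a} already builds an $\infty$-proof of
each valid sequent, as one can check branch by branch. No game is needed. In fact
determinacy of the game becomes a corollary.

The definition of product in~\cite{DD24a} needs a correction in one degenerate
case, without which Theorem~\ref{thm:main} is false; see
Remark~\ref{rem:product}. Section~\ref{sec:finite}, which is not needed for
Theorem~\ref{thm:main}, gives direct proofs of the two results of~\cite{DD24a}
on finite words.

\smallskip\noindent\textbf{Related work.}
The system, the statement of the Evaluation Theorem, the outline of the soundness
argument and the search strategy are all from~\cite{DD24a}. The related systems
of~\cite{DD24b,DD25} are also treated by games, in the tradition of~\cite{NW96}.
Collapsing finite subderivations to edges of a graph is a known device for
$\omega$-grammars; compare the $\omega$-graphs of Meyer, Muskalla and
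Neumann~\cite{MMN17}. Proving adequacy of a game semantics by induction on
formulas is standard for the modal $\mu$-calculus~\cite{Ven23}, and the first
half of Lemma~\ref{lem:traces} adapts that method.

\section{A syntax for ($\omega$-)context-free languages}

Fix a finite alphabet $\Alphabet$. \defname{Expressions}, or \defname{formulas},
are given by
\[
e,f\ ::=\ 0\mid 1\mid a\mid X\mid e+f\mid ef\mid \mu Xe\mid \nu Xe ,
\]
where $a\in\Alphabet$ and $X$ is a variable. We let $\sigma$ range over
$\{\mu,\nu\}$. The \defname{size} of an expression is the number of nodes of its
syntax tree. The \defname{left-productive} expressions are given by
$p,q::=a\mid p+q\mid pe\mid\sigma Xp$; they are closed under substitution. An
expression is \defname{left-guarded} if every occurrence of a variable is free in
some left-productive subexpression.

For languages $K,M\subseteq\Alphabet^{\le\omega}$ of finite or infinite words, put
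\begin{equation}\label{eq:product}
KM:=(K\cap\Alphabet^\omega)\cup\{uv: u\in K\cap\Alphabet^*,\ v\in M\}.
\end{equation}
This product is monotone and associative, has unit $\{\epsilon\}$, and preserves
unions in its left argument.

To define the semantics we allow languages $K\subseteq\Alphabet^{\le\omega}$ as
constants of size~$1$. A language may have several names, so a fresh name is
always available. Constants never occur in sequents. For closed expressions,
\[
\lang0=\emptyset,\quad \lang1=\{\epsilon\},\quad \lang a=\{a\},\quad \lang K=K,
\]
\[
\lang{e+f}=\lang e\cup\lang f,\qquad \lang{ef}=\lang e\lang f,
\]
and $\lang{\mu Xf(X)}$ and $\lang{\nu Xf(X)}$ are the least and greatest fixed
points of the monotone map $K\mapsto\lang{f(K)}$. As usual
$\lang{f(g)}=\lang{f(\lang g)}$ for closed $g$. By the Knaster--Tarski theorem,
\begin{align}
\lang{f(K)}\subseteq K&\implies\lang{\mu Xf(X)}\subseteq K,\label{eq:ind}\\
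K\subseteq\lang{f(K)}&\implies K\subseteq\lang{\nu Xf(X)}.\label{eq:coind}
\end{align}

The \defname{components} of a closed expression $e+f$ or $ef$ are $e$ and $f$. The
only component of a closed $\phi=\sigma Xf(X)$ is its unfolding $f(\phi)$.
Components of left-guarded expressions are left-guarded. Only finitely many
expressions are reachable from a given one by taking components: this is the
finiteness of the Fischer--Ladner closure~\cite{Koz83}. We will twice use the
following observation.
\begin{itemize}
\item[$(\dagger)$] Let $g=\sigma Yh(Y)$ and $\phi$ be closed, with $\phi$ no larger
than $g$. An occurrence of $\phi$ in $h(g)$ cannot properly contain a substituted
copy of $g$. So it lies within such a copy, or is an occurrence of $\phi$ in $h$.
\end{itemize}
The next lemma is standard, and underlies the definition of progress.

\begin{lemma}[Critical formula]\label{lem:critical}
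Let $e_0,e_1,\dots$ be an infinite sequence of closed expressions, each followed by
one of its components. There is a unique $\phi$ that occurs infinitely often and
is a subformula of all but finitely many $e_i$. It is a fixed point formula,
called the \defname{critical formula} of the sequence.
\end{lemma}

\begin{proof}
Only finitely many formulas occur, so after dropping a prefix we may assume that
each occurs infinitely often. Let $\phi$ be one of least size. It is not a sum or
product, since its successor would be smaller. If $\phi$ is a subformula of
$e_{i+1}$ then it is a subformula of $e_i$: this is clear for sums and products,
and follows from $(\dagger)$ for unfoldings. Working backwards from the
occurrences of $\phi$, we see that it is a subformula of every $e_i$. Two formulas
with the stated property are subformulas of each other, hence equal.
\end{proof}

\section{Runs and the non-wellfounded system}\label{sec:system}

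A \defname{cedent} $\Gamma$ is a finite list of closed expressions, and
$\lang\Gamma$ is the product of their languages. Its first entry is its
\defname{head}. A \defname{sequent} $\Gamma\seqar S$ consists of a cedent $\Gamma$
and a finite set $S$ of cedents. It is \defname{valid} if
$\lang\Gamma\subseteq\lang S:=\bigcup_{\Delta\in S}\lang\Delta$.

\begin{convention}
Until Section~\ref{sec:finite}, all entries of cedents are left-guarded and
contain no language constants.
\end{convention}

\subsection{Runs}
The \defname{moves} between cedents are:
\[
a,\Delta\move a\Delta\qquad
1,\Delta\move\epsilon\Delta\qquad
e_0+e_1,\Delta\move\epsilon e_i,\Delta\quad(i=0,1)
\]
\[
ef,\Delta\move\epsilon e,f,\Delta\qquad
\sigma Xf(X),\Delta\move\epsilon f(\sigma Xf(X)),\Delta .
\]
Moves labelled $\epsilon$ are \defname{silent}. There is no move from $0,\Delta$
or from the empty cedent $[\,]$. By the definition of $\mathcal L$,
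\begin{equation}\label{eq:onestep}
\lang\Gamma=\bigcup\{x\lang{\Gamma'}:\Gamma\move x\Gamma'\}
\qquad\text{whenever }\Gamma\ne[\,].
\end{equation}
A \defname{run} is a finite or infinite sequence of consecutive moves. It
\defname{reads} the concatenation of its labels.

\begin{lemma}[Guardedness]\label{lem:guard}
There is a function $d$ from cedents to natural numbers that strictly decreases at
each silent move. Hence every infinite run reads an infinite word.
\end{lemma}

\begin{proof}
Call a syntax node of $\Gamma$ \emph{hidden} if it lies in the right factor of a
product whose left factor is left-productive, or in an entry to the right of a
left-productive entry. Let $d(\Gamma)$ count the other nodes. By induction, all
variables in a left-productive expression are hidden within that expression. So,
by left-guardedness, unfolding substitutes only at hidden nodes. A silent move
takes a left-productive head to a left-productive head, and so hidden nodes stay
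hidden. Finally, the move deletes the root of the head, which is not hidden.
\end{proof}

In a move, each entry of $\Delta$ is continued by its copy, and the head is
continued by the entries that replace it, if any. A \defname{thread} of a run is a
maximal sequence of entries, each continued by the next.

An infinite run has exactly one thread that is at the head infinitely often, its
\defname{main thread}. Indeed, the successive heads, ordered by descent, form an
infinite forest with finitely many roots and finite branching, so K\"onig's lemma
gives such a thread. Two distinct infinite threads eventually separate and then
keep their left-to-right order, so the right one is never again at the head.

Lemma~\ref{lem:critical} applies to the formulas of the main thread at the moments
when it is at the head. We speak of a \defname{$\mu$-thread} or a
\defname{$\nu$-thread} according to the critical formula.

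\begin{definition}
A run is \defname{accepting} if it ends at $[\,]$, or if it is infinite and its
main thread is a $\nu$-thread.
\end{definition}

\subsection{The system}
The rules of $\Sys$ can be stated in terms of moves. Write
$aS:=\{[a,\Delta]:\Delta\in S\}$. The non-logical rules are
\[
\frac{}{\seqar[\,]}\ \init\qquad
\frac{\Gamma\seqar S}{\Gamma\seqar S,[\Delta]}\ \mathsf w\qquad
\frac{\Gamma\seqar S}{a,\Gamma\seqar aS}\ \K_a .
\]
For each nonempty cedent $\Theta$ whose head is not a letter, there are left and
right \defname{logical} rules, with \defname{principal} cedent $\Theta$:
\[
\frac{\{\,\Theta'\seqar S\ :\ \Theta\move\epsilon\Theta'\,\}}{\Theta\seqar S}
\qquad\qquad
\frac{\Gamma\seqar S\cup\{\Theta':\Theta\move\epsilon\Theta'\}}
     {\Gamma\seqar S,[\Theta]} .
\]
Taking the head to be $0$, $1$, a sum, a product or a fixed point gives the
leftmost logical rules of~\cite{DD24a}. For instance the left rule for $0$ has no
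premiss. A \defname{preproof} is a possibly infinite tree built from these rules.

Each cedent of a premiss comes from a cedent of the conclusion, either as an
unchanged copy or by a move: a silent move from the principal cedent, or an
$a$-move at a $\K_a$ step. (As $S$ is a set, a cedent may arise in more than one
way, and all are allowed.) Following this relation along the whole of a branch $B$
gives a \defname{track}. There is one left track, and there may be many right
tracks. Ignoring the copying steps, \emph{every track is a run, and it reads the
word spelt by the $\K$ steps of $B$.}

An infinite branch is \defname{progressing} if it has a $\mu$-thread on the left
or a $\nu$-thread on the right that is principal infinitely often. Such threads
are the main threads of tracks that are infinite runs. So the condition says:
\begin{equation}\label{eq:progress}
\begin{gathered}
\text{the left track is an infinite run that is not accepting, or}\\
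\text{some right track is an infinite accepting run.}
\end{gathered}
\end{equation}
An \defname{$\infty$-proof} is a preproof whose infinite branches are all
progressing.

\begin{remark}[The product]\label{rem:product}
In~\cite{DD24a} the product is written pointwise, as $\{uv:u\in K,v\in M\}$ with
$uv=u$ for infinite $u$. This agrees with~\eqref{eq:product} unless $M=\emptyset$.
In that case it cannot be what is intended. For $e=\nu X(aX)$, unfolding both
sides and applying $\K_a$ gives a cyclic $\infty$-proof of $e\seqar[e,0]$. So
soundness, like the Evaluation Theorem of~\cite{DD24a}, requires
$a^\omega\in\lang{e\cdot0}$, as in~\eqref{eq:product}. If no formula reachable from
the sequent denotes $\emptyset$, our proof also works unchanged for the pointwise
product.
\end{remark}

\section{Metalogical results: an approach via traces}

\subsection{Traces}
In this subsection expressions are closed, may contain constants, and need not be
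guarded. A \defname{position} is a pair $(v,e)$ with $v$ an \emph{infinite} word.
It is \defname{true} if $v\in\lang e$. The \defname{steps} between positions are:
\begin{align*}
(v,e_0+e_1)&\step(v,e_i) && (i=0,1),\\
(v,ef)&\step(v,e),\\
(uv,ef)&\step(v,f) && (u\in\lang e\text{ finite}),\\
(v,\sigma Xf(X))&\step(v,f(\sigma Xf(X))).
\end{align*}
By the definition of $\mathcal L$, a position whose formula is a sum, product or
fixed point is true if and only if it has a step to a true position. A
\defname{trace} is a sequence of positions linked by steps. It is \defname{good} if
it ends at some $(v,K)$ with $K$ a constant and $v\in K$, or if it is infinite and
its critical formula is a $\nu$-formula. Putting finitely many steps in front of a
good trace gives a good trace.

\begin{lemma}[Traces]\label{lem:traces}
A position $(w,e)$ is true if and only if there is a good trace from it.
\end{lemma}

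\begin{proof}
$(\Rightarrow)$ We use induction on the size of $e$. The languages of $0$, $1$ and
$a$ contain no infinite word, and the case of a constant is immediate. For a sum
or product, step to a true position and apply the inductive hypothesis.

Let $e$ be $\phi=\sigma Xf(X)$. A \emph{loop} from $v$ to $v'$ is a trace from
$(v,\phi)$ to $(v',\phi)$, with at least one step, all of whose formulas have
$\phi$ as a subformula. We claim:
\begin{itemize}
\item[$(*)$] If $K\subseteq\lang\phi$ and $v\in\lang{f(K)}$ is infinite, then there
is a good trace from $(v,\phi)$, or a loop from $v$ to some $v'\in K$.
\end{itemize}
Take a fresh name for $K$. As $f(K)$ is smaller than $\phi$, there is a good trace
from $(v,f(K))$. Replace $K$ by $\phi$ throughout it. Steps remain steps, because
languages can only grow. Put $(v,\phi)$ in front. If the original trace ended at
the constant $K$, then all its formulas contained $K$, so we now have a loop to a
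word of $K$. If it ended at another constant, the new trace is good. If it was
infinite, the new trace is again good, because the replacement preserves
subformulas and takes $\nu$-formulas to $\nu$-formulas. This proves $(*)$.

Suppose $\sigma=\mu$. Let $K$ consist of those $v\in\lang\phi$ that are finite or
have a good trace from $(v,\phi)$. Then $\lang{f(K)}\subseteq\lang\phi$. Moreover a
loop to a word of $K$ extends to a good trace, so $(*)$ gives
$\lang{f(K)}\subseteq K$. By~\eqref{eq:ind}, $w\in K$.

Suppose $\sigma=\nu$. Let $K=\lang\phi=\lang{f(K)}$. Apply $(*)$ to $w$, and again
at the end of each loop obtained. Either we reach a good trace, or we obtain
infinitely many consecutive loops. These form a trace with critical formula
$\phi$, which is good.

\smallskip
$(\Leftarrow)$ Truth passes backwards along steps. This settles finite good traces.
It also lets us assume that an infinite good trace starts at $(w,\phi)$, where
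$\phi=\nu Xf(X)$ is its critical formula and is a subformula of all its formulas.
Put
\[
K:=\lang\phi\cup\{v:(v,\phi)\text{ is on the trace}\}.
\]
By~\eqref{eq:coind} it suffices to show $K\subseteq\lang{f(K)}$. By monotonicity
$\lang\phi=\lang{f(\phi)}\subseteq\lang{f(K)}$. So consider a position $(v,\phi)$ on
the trace, and let $(v',\phi)$ be the next position with formula $\phi$.

Write $g^K$ for $g$ with every occurrence of $\phi$ replaced by $K$. Apply this to
the segment from $(v,f(\phi))$ to $(v',\phi)$, in which no step starts at $\phi$.
Steps at sums and products remain steps, because languages can only grow. So does
the unfolding of $g=\sigma Yh(Y)\neq\phi$, since $(\dagger)$ gives
$h(g)^K=h^K(g^K)$. Also $f(\phi)^K=f(K)$ by $(\dagger)$, as $f$ is too small to
contain $\phi$. We thus have a trace from $(v,f(K))$ to the true position
$(v',K)$. Hence $v\in\lang{f(K)}$.
\end{proof}

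\subsection{Evaluation}

\begin{theorem}[Evaluation]\label{thm:eval}
$w\in\lang\Gamma$ if and only if some accepting run from $\Gamma$ reads $w$.
\end{theorem}

\begin{proof}
Let $w$ be finite. If $w\in\lang\Gamma$, then by~\eqref{eq:onestep} we can keep
making moves so that the unread part of $w$ lies in the language of the current
cedent. By Lemma~\ref{lem:guard} this stops. It can only stop at $[\,]$, with all of
$w$ read. Conversely, an accepting run reading $w$ is finite by
Lemma~\ref{lem:guard}, so $w\in\lang\Gamma$ by~\eqref{eq:onestep}. Since moves only
affect the head, it follows that a run from $\Theta,\Delta$ can erase $\Theta$,
without touching $\Delta$, while reading exactly the finite words of
$\lang\Theta$.

Let $w$ be infinite. By~\eqref{eq:product} and Lemma~\ref{lem:traces},
$w\in\lang\Gamma$ if and only if we can write $\Gamma=\Theta,e,\Delta$ and $w=uv$,
with $u\in\lang\Theta$ finite and a good trace from $(v,e)$. Such a trace is
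infinite, as there are no constants.

Given these data, erase $\Theta$ while reading $u$, and then follow the trace at
the head of the cedent. Each step is one move, except that
$(u'v',fg)\step(v',g)$ is one move followed by erasing $f$ while reading $u'$. The
resulting run is infinite and its main thread follows the trace, so it is
accepting. It reads an infinite prefix of $w$, that is, $w$.

Conversely, take an accepting run reading $w$. It is infinite. Write
$\Gamma=\Theta,e,\Delta$, where $e$ starts the main thread. Whenever this thread is
at the head, record the unread part of $w$ and the head formula. Before the first
record the run erases $\Theta$. Between two records it makes one move, followed by
erasing $f$ if the thread passes from $fg$ to $g$. So the records form a good
trace, as required.
\end{proof}

\subsection{Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `only if']
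Take an $\infty$-proof of $\Gamma\seqar S$ and $w\in\lang\Gamma$. Let $\pi$ be an
accepting run from $\Gamma$ reading $w$. Climb the proof, choosing at each left
logical step the premiss given by the next move of $\pi$. This defines a branch
$B$ whose left track is an initial segment of $\pi$. It never meets the left rule
for $0$, since $\pi$ is accepting.

If $B$ is finite, it ends at $\init$. Then its left track is all of $\pi$, so its
$\K$ steps spell $w$. Following the cedent $[\,]$ on the right of $\init$ back to
the root gives a right track, which is an accepting run reading $w$.

If $B$ is infinite, the first alternative of~\eqref{eq:progress} fails, since an
infinite left track would be $\pi$. So some right track is an infinite accepting
run. It reads a prefix of $w$, which is infinite by Lemma~\ref{lem:guard}, and
hence is $w$.

In both cases $w\in\lang S$ by Theorem~\ref{thm:eval}.
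\end{proof}

\subsection{Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:main}, `if']
Starting from a valid sequent $\Gamma\seqar S$, build a preproof bottom-up by
repeating the following round.
\begin{enumerate}
\item Apply logical rules for as long as possible, each time removing the
principal cedent. A step replaces one cedent by at most two with smaller $d$. So
the sum of $3^{d(\Theta)}$ over the cedents $\Theta$ of the sequent decreases, and
this phase terminates. It preserves validity by~\eqref{eq:onestep}. Now every
cedent is empty or has a letter at its head.
\item If the left side is empty, then by validity $[\,]$ occurs on the right.
Weaken away the other cedents and apply $\init$.
\item If the left side has head $a$, weaken away the cedents on the right that do
not have head $a$, and apply $\K_a$. The premiss is valid, because the discarded
cedents contain no word starting with $a$.
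\end{enumerate}
Let $B$ be an infinite branch. It passes through infinitely many rounds, so its
$\K$ steps spell an infinite word $w$, and its left track is an infinite run
reading $w$. If this run is not accepting, then $B$ is progressing. Otherwise
Theorem~\ref{thm:eval} gives $w\in\lang\Gamma\subseteq\lang S$, and hence an
accepting run $\rho$ that reads $w$ from some cedent of $S$.

We follow $\rho$ up the right side of $B$, so that both have always read the same
prefix of $w$. When the current cedent of $\rho$ is principal, we advance $\rho$ by
one move; the premiss contains the results of all moves from that cedent. At the
end of phase~(1) the current cedent is empty or has a letter at its head. Since
$\rho$ reads $w$, its head must be the next letter of $w$. So it survives the
weakenings, and we advance $\rho$ at the $\K$ step. This happens infinitely often,
so all of $\rho$ is a right track of $B$. By~\eqref{eq:progress}, $B$ is
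progressing.
\end{proof}

In the \emph{proof search game} of~\cite{DD24a}, Prover repeatedly chooses an
inference step concluding the current sequent, and Denier chooses one of its
premisses. A player who cannot move loses, and Prover wins an infinite play just
when it is progressing.

\begin{corollary}
The proof search game is determined, provably in $\mathrm{ZFC}$.
\end{corollary}

\begin{proof}
From a valid sequent, Prover wins by playing the proof just constructed. If
$w\in\lang\Gamma\setminus\lang S$, Denier follows an accepting run from $\Gamma$
reading $w$. The soundness argument looks at this one branch only, and shows that
a win for Prover would give $w\in\lang S$.
\end{proof}

\section{Finite words and the infinitary system}\label{sec:finite}

Now let expressions be $\nu$-free, and not necessarily guarded. They denote sets
of finite words, and we identify a word with the list of its letters. Say that
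$\Gamma,e,\Gamma'$ \defname{rewrites} to $\Gamma,\Theta,\Gamma'$ if
$[e]\move\epsilon\Theta$.

The system $\muHKA$ of~\cite{DD24a} has the rules above, except that logical rules
may act on any entry of a cedent. It also has the mirror image of $\K_a$. Its
$\infty$-proofs are the preproofs with infinitely many left $\mu$ steps on each
infinite branch. The system $\muHKA_\omega$ has wellfounded proofs and one more
rule, the $\omega$-rule. This infers $\Gamma,\mu Xe(X),\Gamma'\seqar S$ from the
sequents $\Gamma,e^n(0),\Gamma'\seqar S$ for all $n<\omega$. It expresses the
$\mu$-continuity axiom of Grathwohl, Henglein and Kozen~\cite{GHK13}, whose
completeness proof also proceeds by induction through the approximants $e^n(0)$.

\begin{theorem}
A $\nu$-free sequent has an $\infty$-proof in $\muHKA$ if and only if it is valid.
In that case it also has a proof in $\muHKA_\omega$.
\end{theorem}

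\begin{proof}
We first recall why $w\in\lang\Gamma$ if and only if $\Gamma$ rewrites to $w$ in
finitely many steps (cf.~\cite{GR62}). Rewriting can only shrink languages.
Conversely, let $D(e)$ be the set of words to which $e$ rewrites. Induction on
$e(\vec X)$ gives $\lang{e(D(\vec f))}\subseteq D(e(\vec f))$ for all closed
$\vec f$, using~\eqref{eq:ind} in the case of $\mu$.

It follows that a valid sequent $w\seqar S$ has a finite proof. Imitate the
rewriting with right rules, weaken away all cedents but $w$, and finish with $\K$
steps and $\init$.

\emph{Soundness.} Suppose that $\Gamma\seqar S$ has an $\infty$-proof, and that
$\Gamma$ rewrites in $n$ steps to some $w\notin\lang S$. Rewritings of different
entries commute, so a left logical step has a premiss with the same property for
$n-1$. Right steps and weakenings preserve the property, and so do $\K$ steps
after removing a letter from $w$. It fails at $\init$. We obtain an infinite branch
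with at most $n$ left logical steps, a contradiction.

\emph{Completeness.} Apply left rules, which preserve validity, until the left
side is a word, and then use the finite proof above. An infinite branch consists
of left logical steps. Infinitely many are $\mu$ steps, since the others reduce
the size of the left side.

\emph{The $\omega$-rule.} Call a closed $e$ \emph{reducible} if, for all
$\Gamma,\Gamma',S$, the sequent $\Gamma,e,\Gamma'\seqar S$ is provable in
$\muHKA_\omega$ whenever $\Gamma,w,\Gamma'\seqar S$ is provable for every
$w\in\lang e$. We show by induction on $e(\vec X)$ that $e(\vec f)$ is reducible
whenever the $\vec f$ are. Variables and letters are trivial. For $0$, $1$, sums and
products use the corresponding left rule. For $\mu Yg(Y,\vec f)$, the inductive
hypothesis and induction on $n$ show that each approximant $g^n(0,\vec f)$ is
reducible. Its language is contained in that of $\mu Yg(Y,\vec f)$, so the
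$\omega$-rule applies. Thus all closed expressions are reducible. Treating the
entries of $\Gamma$ one at a time reduces a valid sequent $\Gamma\seqar S$ to valid
sequents $w\seqar S$, which are provable.
\end{proof}

\section{Conclusions}

We have proved the soundness and completeness of $\Sys$ for left-guarded
expressions from the Knaster--Tarski theorem and K\"onig's lemma. This answers the
question of~\cite{DD24a} about the metatheory: analytic determinacy is not needed.
Once the order of rule applications is fixed, the preproof used for completeness
is computable from its endsequent. So every valid sequent has a computable
$\infty$-proof.

Lemma~\ref{lem:traces} does not use guardedness, which enters only through
Lemma~\ref{lem:guard}. It may therefore be of use in finding a complete system for
unguarded expressions, for which $\Sys$ is known to be incomplete~\cite{DD24a}.

\end{document}
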